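\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand*{\Cc}{\mathcal{C}}
\newcommand*{\Dc}{\mathcal{D}}
\newcommand*{\Gc}{\mathcal{G}}
\newcommand*{\Otilde}{\widetilde{O}}

\title{Replacement Path Coverings from Greedy Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An $(L,f)$\emph{-replacement path covering} (RPC) of a graph $G$ is a family $\Gc$ of subgraphs.
For any set $F$ of at most $f$ failed edges, it provides a subfamily $\Gc_F$ that avoids $F$
and retains a shortest path of $G{-}F$ for every vertex pair that has one with at most $L$ edges.
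One wants to minimize both the \emph{covering value} $|\Gc|$ and the \emph{query time} spent on finding $\Gc_F$.

Bil\`o, Chechik, Choudhary, Cohen, and Schirneck [ICALP'26] proved that, for $f=o(\log L)$,
there is a deterministic RPC with covering value $\Otilde(fL^{f+o(1)})$ and query time $\Otilde(f^{5/2}L^{o(1)})$.
They derandomize a forest of sampling trees node by node.
We give a short proof of their theorem that uses only counting.
We color the edges greedily with $2fL$ colors, do so $O(f\log n)$ times,
and, following Karthik and Parter [TALG'24], delete up to $f$ color classes.
The resulting query time does not depend on $L$.

With $2L$ colors and a weighted greedy rule, the covering value drops to $\Otilde((L/f)^f L^{o(1)})$.
This answers a question of Bil\`o et al.
\end{abstract}

\section{Introduction}
\label{sec:intro}

When a few links of a network fail, one would like to know the new distances without computing them from scratch.
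A \emph{distance sensitivity oracle} for a graph $G=(V,E)$ serves this purpose.
It receives two vertices $s,t$ and a set $F$ of at most $f$ edges,
and reports the length of a shortest $s$-$t$-path in $G{-}F$.
Such a path is a \emph{replacement path}, and $f$ is the \emph{sensitivity}.
Weimann and Yuster~\cite{WY13} showed that replacement paths with at most $L$ edges can be read off from
$\Otilde(fL^f)$ random subgraphs that are chosen before the failures are known.\footnote{%
The graph has $n\ge2$ vertices and $m$ edges, and $\Otilde$ suppresses factors polylogarithmic in $n$.
The letter $e$ always denotes Euler's number.}
The notion behind their argument was named by Karthik and Parter~\cite{KP24}.
We use it in the form given in~\cite{BCCCS26}.

\begin{definition}[replacement path coverings]
\label{def:RPC}
A family $\Gc$ of spanning subgraphs of $G$ is an $(L,f)$\emph{-replacement path covering} (RPC)
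if each $F\subseteq E$ with $|F|\le f$ is assigned a subfamily $\Gc_F\subseteq\Gc$ as follows.
\begin{enumerate}
  \item Every member of $\Gc_F$ is a subgraph of $G{-}F$.
  \item Whenever some shortest $s$-$t$-path of $G{-}F$ has at most $L$ edges,
    a path of this kind lies in a member of $\Gc_F$.
\end{enumerate}
We call $|\Gc|$ the \emph{covering value}, and the time to find $\Gc_F$ on input $F$ the \emph{query time}.
\end{definition}

A query in~\cite{WY13} inspects the entire family.
Answering a question of Alon, Chechik, and Cohen~\cite{ACC19},
Karthik and Parter~\cite{KP24} built a deterministic RPC from error-correcting codes.
It has query time $\Otilde(f^2L)$, but covering value $O(fL\log n)^{f+1}$.
For $f=o(\log L)$, the randomized sampling trees of Bil\`o, Choudhary, Cohen, Friedrich, and Schirneck~\cite{BCCFS25}
improve both quantities.
The main theorem of Bil\`o, Chechik, Choudhary, Cohen, and Schirneck~\cite{BCCCS26}
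achieves the same bounds deterministically.
Later, Bil\`o, Choudhary, Cohen, and Schirneck~\cite{BCCS26} obtained a near-optimal covering value by a short argument.
Their construction is randomized and its query scans all of $\Gc$, so it does not imply that theorem.
Table~\ref{table:results} lists these results.

We give a simpler proof of the main theorem of~\cite{BCCCS26}.
It yields explicit bounds for all $f$ and $L$.

\begin{theorem}
\label{thm:main}
Let $G$ be an $n$-vertex graph, which may be directed and have positive edge weights.
For all positive integers $f$ and $L$, one can deterministically construct an $(L,f)$-RPC for $G$
with covering value $O((2eL)^f f\log n)$, query time $O(f^2\log(2f)\log n)$, and $|\Gc_F|=O(f\log n)$.
\end{theorem}

\begin{corollary}[Theorem~2 in~\cite{BCCCS26}]
\label{cor:main}
Let $G$ be as above, and allow $f$ and $L$ to depend on $n$.
\begin{enumerate}
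  \item If $f=o(\log L)$, then $G$ has a deterministic $(L,f)$-RPC with covering value $\Otilde(fL^{f+o(1)})$,
    query time $\Otilde(f^{5/2}L^{o(1)})$, and $|\Gc_F|=\Otilde(fL^{o(1)})$.
  \item If $f=o(\log n)$, then $G$ has a deterministic $(L,f)$-RPC with covering value $L^fn^{o(1)}$,
    query time $n^{o(1)}$, and $|\Gc_F|\le n^{o(1)}$.
\end{enumerate}
\end{corollary}

\begin{table}[t]
\caption{Known and new $(L,f)$-RPCs in the range $f=o(\log L)$.}
\label{table:results}
\vspace*{.5em}
\centering
\renewcommand{\arraystretch}{1.35}
\resizebox{\textwidth}{!}{%
\begin{tabular}{ccccc}
\textbf{Covering Value} & \textbf{Query Time} & \textbf{Size of $\Gc_F$} & \textbf{Deterministic} & \textbf{Reference}\\
\hline
$\Otilde(fL^f)$ & $\Otilde(f^2L^f)$ & $\Otilde(fL^{f-|F|})$ & no & \cite{WY13}\\
$O(fL\log n)^{f+1}$ & $\Otilde(f^2L)$ & $\Otilde(fL)$ & yes & \cite{KP24}\\
$\Otilde(fL^{f+o(1)})$ & $\Otilde(f^{5/2}L^{o(1)})$ & $\Otilde(fL^{o(1)})$ & no & \cite{BCCFS25}\\
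$\Otilde(fL^{f+o(1)})$ & $\Otilde(f^{5/2}L^{o(1)})$ & $\Otilde(fL^{o(1)})$ & yes & \cite[Theorem~2]{BCCCS26}\\
$\Otilde(fe^f(L/f)^{f+o(1)})$ & $\Otilde(f^{5/2}e^f(L/f)^{o(1)})$ & $\Otilde(fe^f)$ & no & \cite[Theorem~5]{BCCCS26}\\
$\Otilde(fe^f(L/f)^{f})$ & scan of $\Gc$ & -- & no & \cite{BCCS26}\\
\hline
$\Otilde(fL^{f+o(1)})$ & $\Otilde(f^2\log(2f))$ & $\Otilde(f)$ & yes & Theorem~\ref{thm:main}\\
$\Otilde(fe^f(L/f)^{f+o(1)})$ & $\Otilde(f^2e^f\log(2f))$ & $\Otilde(fe^f)$ & yes & Theorem~\ref{thm:fewer}
\end{tabular}}
\end{table}

The work closest to our proof is that of Karthik and Parter~\cite{KP24},
which builds on Parter~\cite{Par19} and is in the spirit of color-coding~\cite{AYZ95}.
They hash the edges, delete all edges whose hash value lies in a set of at most $f$ values,
and answer a query by hashing $F$.
In an appendix, they also show that $O(\log k)$ hash functions suffice if only $k$ given pairs of a path and a failure set
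have to be covered. For constant $f$, this already gives $\Otilde(L^f\log k)$ subgraphs.
We adopt this scheme and claim no novelty for it.
Our contribution is to replace the codes by the classical greedy rule for \textsc{Max-$q$-Cut}~\cite{SG76},
and to observe that a tighter count of the subgraphs then gives the theorem of~\cite{BCCCS26} in its whole range.
Like that of~\cite{BCCCS26}, our preprocessing starts from a list of replacement paths for all $O(n^2m^f)$ triples $(s,t,F)$.
The general construction in~\cite{KP24} needs no such list.

Bil\`o et al.~\cite[Theorem~5]{BCCCS26} also present a randomized RPC with fewer subgraphs,
and ask for a deterministic one with the same parameters.
Exchanging one lemma in our proof provides it.

\begin{theorem}
\label{thm:fewer}
Let $G$ be as above and $f\le L$.
One can deterministically construct an $(L,f)$-RPC for $G$ with covering value $O(fe^f(2eL/f)^f\log n)$,
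query time $O(f^2e^f\log(2f)\log n)$, and $|\Gc_F|=O(fe^f\log n)$.
The covering value is $\Otilde(fe^f(L/f)^{f+o(1)})$ if $f=o(\log L)$, and $(L/f)^fn^{o(1)}$ if $f=o(\log n)$.
\end{theorem}

This is within a factor $2^{O(f)}\log n$ of the worst-case lower bound $\binom{L+f-1}{f}$ from~\cite{BCCS26}.

\medskip\noindent
\textbf{Outline.}
Section~\ref{sec:overview} compares our argument with the earlier one.
Section~\ref{sec:det} contains the complete proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}
and relies on no outside result.
Section~\ref{sec:fewer} proves Theorem~\ref{thm:fewer}.

\section{Overview}
\label{sec:overview}

\noindent
\textbf{The proof by sampling trees.}
In~\cite{BCCFS25,BCCCS26}, the subgraphs sit at the leaves of trees, and edges are added back on the way down.
A query searches each tree by repeatedly moving to the first child that avoids $F$.
That child may have restored too little of the replacement path, while a later sibling would have worked.
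To control this, the proof in~\cite{BCCCS26} classifies pairs of a path and a failure set by a depth-dependent threshold,
and maximizes the conditional expectation of a signed objective at every node.
It then bounds the losses across siblings, levels, and trees, and finally tunes the height.

\medskip\noindent
\textbf{Colors instead of trees.}
If the subgraphs arise by deleting color classes, there is nothing to search for.
The colors of $F$ are the address of a subgraph that avoids $F$.
This subgraph contains a path $P$ unless an edge of $P$ has the same color as an edge of $F$.
Each pair $(P,F)$ thus imposes at most $fL$ constraints, each asking that two edges be colored differently.
A greedy coloring with $q$ colors violates at most a $1/q$ fraction of any list of such constraints.
For $q=2fL$, one coloring therefore serves half of all pairs.

\medskip\noindent
\textbf{Counting the subgraphs.}
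Choosing $f$ out of $2fL$ colors may seem too expensive,
since the factor $f^f$ in $(2fL)^f$ can be as large as $n^{1-o(1)}$ in the range of Corollary~\ref{cor:main}.
However, the order of the deleted colors is irrelevant.
There are at most $(eq/f)^f=(2eL)^f$ \emph{sets} of up to $f$ colors, and the overhead $(2e)^f$ fits into the $o(1)$-terms.
Here it matters that $q=O(fL)$.
The alphabet of size $O(fL\log n)$ behind the general bound in~\cite{KP24} would leave a factor $(\log n)^f$.

\section{Deterministic Replacement Path Coverings}
\label{sec:det}

\subsection{Preliminaries}

We write $[q]=\{1,\dots,q\}$.
As in~\cite{BCCCS26}, a query returns pointers to stored subgraphs,
and following a pointer or reading an array entry takes constant time.
We assume that $G$ has no loops or parallel edges, so $m+1\le n^2$.
(Otherwise, read $\log(n+m)$ for $\log n$.)

Consider every triple $(s,t,F)$ with $|F|\le f$ for which $G{-}F$ has a shortest $s$-$t$-path with at most $L$ edges.
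Fix one such path, for instance by Dijkstra's algorithm with ties broken by the number of edges, and let $P$ be its edge set.
Let $\Cc$ be the set of all pairs $(P,F)$ obtained in this way.
Each pair has $|P|\le L$, $|F|\le f$, and $P\cap F=\emptyset$. Their number is
\[
  |\Cc|\le n^2(m+1)^f\le n^{2f+2}.
\]

\subsection{Separated Pairs}

\begin{definition}[separated pairs]
A $q$\emph{-coloring} is any map $c\colon E\to[q]$.
It \emph{separates} the pair $(P,F)$ if $c(P)\cap c(F)=\emptyset$.
\end{definition}

\begin{lemma}
\label{lem:greedy}
Given $\Dc\subseteq\Cc$, one can deterministically compute a $2fL$-coloring
that separates at least half of the pairs in $\Dc$.
\end{lemma}

\begin{proof}
Let each pair $(P,F)\in\Dc$ create its own \emph{link} between $a$ and $b$, for all $a\in P$ and $b\in F$.
There are at most $fL\,|\Dc|$ links, counted with multiplicity, and each joins two distinct elements of $E$.
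A pair is separated if and only if none of its links is monochromatic.

Color the elements of $E$ one after another.
When it is the turn of $a$, consider the links between $a$ and the elements that are already colored.
Give $a$ a color in $[2fL]$ that occurs least often at the other ends of these links.
At most a $1/(2fL)$ fraction of them become monochromatic.
Every link is considered exactly once, namely when its second end is colored.
Hence, at most $|\Dc|/2$ links end up monochromatic, and at most $|\Dc|/2$ pairs are not separated.
\end{proof}

\subsection{Construction and Query Algorithm}
\label{sec:construction}

Set $q=2fL$ and start with $\Dc=\Cc$.
While $\Dc$ is non-empty, compute a coloring by Lemma~\ref{lem:greedy} and remove from $\Dc$ the pairs that it separates.
Let $c_1,\dots,c_K$ be the resulting colorings.
For a set $S$ of colors, let $G_{i,S}=G-c_i^{-1}(S)$ be the graph $G$ without the edges whose color under $c_i$ lies in $S$.
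We define
\begin{equation}
\label{eq:family}
  \Gc=\{\,G_{i,S}\mid i\in[K],\ S\subseteq[q],\ |S|\le f\,\}
  \qquad\text{and}\qquad
  \Gc_F=\{\,G_{i,c_i(F)}\mid i\in[K]\,\}.
\end{equation}

For each $i$, we store $c_i$ as an array and index the graphs $G_{i,S}$ by a trie on the sorted sets $S$.
That is, the node for $S$ points to $G_{i,S}$ and, if $|S|<f$, has an array of pointers to the nodes $S\cup\{x\}$
for all colors $x$ larger than those in $S$.
The trie takes $O(1)$ words per set.
A query sorts the colors in $c_i(F)$ and follows them down the $i$-th trie, for each $i\in[K]$.

\subsection{Correctness and Analysis}

We state the analysis for general $q$ so that it also applies in Section~\ref{sec:fewer}.

\begin{lemma}
\label{lem:covering}
Let $q\ge f$, and suppose that each pair in $\Cc$ is separated by at least one of the $q$-colorings $c_1,\dots,c_K$.
Then \eqref{eq:family} is an $(L,f)$-RPC with covering value at most $K(eq/f)^f$,
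query time $O(Kf\log(2f))$, and $|\Gc_F|\le K$.
\end{lemma}

\begin{proof}
Every edge of $F$ has its color in $c_i(F)$, so no graph $G_{i,c_i(F)}$ contains it.
If $G{-}F$ has a shortest $s$-$t$-path with at most $L$ edges, then $(P,F)\in\Cc$ for one such path $P$.
Some $c_i$ separates this pair, which means that $G_{i,c_i(F)}$ contains all of $P$.
Both properties in Definition~\ref{def:RPC} thus hold.

For each $i$, the query sorts at most $f$ colors, follows $O(f)$ pointers, and returns one graph.
Finally, since $q/f\ge1$, the number of sets $S$ is
\[
  \sum_{j=0}^{f}\binom qj
  \le\sum_{j=0}^{q}\binom qj\Big(\frac qf\Big)^{f-j}
  =\Big(\frac qf\Big)^{f}\Big(1+\frac fq\Big)^{q}
  \le\Big(\frac{eq}{f}\Big)^{f}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each round of the construction removes at least half of $\Dc$.
All pairs are therefore separated after $K\le\log_2|\Cc|+1=O(f\log n)$ rounds.
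Apply Lemma~\ref{lem:covering} with $q=2fL$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $f=o(\log L)$, then $(2e)^f=L^{o(1)}$.
Together with $\log(2f)=O(\sqrt f)$, this gives the first part.
If $f=o(\log n)$, then $(2e)^f$, $f$, and $\log n$ are all $n^{o(1)}$, which gives the second.
\end{proof}

Regarding the preprocessing, the greedy rule spends $O(1)$ time per link and $O(q)$ time per edge.
Since $|\Dc|$ decreases geometrically, all colorings are computed from $\Cc$ in time $O(fL\,(|\Cc|+Km))$.

\section{Coverings with Fewer Subgraphs}
\label{sec:fewer}

To save the factor $f^f$, we use only $2L$ colors and let each coloring separate a smaller share of the pairs.
The greedy rule now favors pairs that have already survived many of their links.
This is a potential argument in the style of Erd\H{o}s and Selfridge~\cite{ES73}.

\begin{lemma}
\label{lem:weighted}
Let $f\le L$.
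Given $\Dc\subseteq\Cc$, one can deterministically compute a $2L$-coloring
that separates at least $e^{-f}|\Dc|$ pairs in $\Dc$.
\end{lemma}

\begin{proof}
Define links as in Lemma~\ref{lem:greedy}.
Under a partial coloring, a pair has weight $0$ if one of its links is monochromatic.
Otherwise, it has weight $(1+1/L)^k$, where $k$ is the number of its links with both ends colored.
The total weight is initially $|\Dc|$.
Color the elements of $E$ one after another, each time with a color that maximizes the total weight.

We claim that the total never decreases.
Let $a$ be the next element.
Fix a pair $(P,F)$ of positive weight, and let $d$ be the number of its links between $a$ and colored elements.
Since $a$ lies in at most one of $P$ and $F$, we have $d\le L$. Put $x=d/L\in[0,1]$.
At most $d$ colors for $a$ make the weight of the pair vanish, and all others multiply it by $(1+1/L)^d\ge1+x$.
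On average over the $2L$ colors, the weight is thus multiplied by at least
\[
  \Big(1-\frac x2\Big)(1+x)=1+\frac{x(1-x)}{2}\ge1.
\]
Summing over the pairs shows that the average of the new totals is at least the old total.
So is their maximum, which proves the claim.

In the end, only separated pairs have positive weight, and each weighs at most $(1+1/L)^{fL}\le e^f$.
There are hence at least $e^{-f}|\Dc|$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fewer}]
Run the construction of Section~\ref{sec:construction} with $q=2L$ and Lemma~\ref{lem:weighted} in place of Lemma~\ref{lem:greedy}.
After $r$ rounds, at most $(1-e^{-f})^r|\Cc|\le\exp(-re^{-f})\,|\Cc|$ pairs remain.
Therefore, $K\le e^f\ln|\Cc|+1=O(fe^f\log n)$, and Lemma~\ref{lem:covering} gives the three bounds.
If $f=o(\log L)$, then also $f=o(\log(L/f))$, whence $(2e)^f=(L/f)^{o(1)}$.
If $f=o(\log n)$, then $fe^f(2e)^f\log n=n^{o(1)}$.
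\end{proof}

The randomized RPC in~\cite[Theorem~5]{BCCCS26} also tolerates vertex failures, and so do both of ours.
Color $V\cup E$ instead of $E$, let $P$ consist of the at most $2L+1$ vertices and edges of the path,
and delete a vertex by removing its incident edges.
The proofs apply with $2L+1$ in place of $L$, and $\log|\Cc|$ remains $O(f\log n)$.
The bounds on the covering value grow by a factor $O(3^f)$, which the $o(1)$-terms absorb.

\end{document}
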